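\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\da}{\mathfrak{a}}
\newcommand{\db}{\mathfrak{b}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\BM}{\mathsf{BM}}
\renewcommand{\d}{\mathsf{d}}

\title{SubRiemannian structures violate the Brunn--Minkowski inequality by a factor of two, whatever the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near any point where a subRiemannian structure is not Riemannian, and for any Radon measure $\mu$ of full support, we find compact sets $A$ and $B$ whose mid set has measure at most $(\frac12+\eps)\sqrt{\mu(A)\mu(B)}$. The constant $\frac12$ is optimal. Hence neither $\BM(K,N)$ nor $\CD(K,N)$ can hold, even for $N=\infty$, a case left open by Navarro and Pan. The corresponding subFinsler statement is false: we construct a rank-varying subFinsler structure that satisfies $\CD(0,N)$.
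\end{abstract}

\section{Statement of the results}

A subRiemannian structure is here a smooth connected manifold $M$ of dimension $n\geq2$, without boundary, together with smooth vector fields $X_1,\dots,X_k$ that satisfy H\"ormander's condition. The dimension of $\Delta_x=\mathrm{span}\{X_i(x)\}$ may vary with $x$, and it may equal $n$ almost everywhere. The distance $\d$ between two points is the infimum of $\int|u|$ over the curves $\dot\gamma=\sum u_iX_i(\gamma)$ joining them, and we assume that it is complete. A \emph{minimizing segment} is a shortest curve of constant speed. The \emph{mid set} of two compact sets is the compact set
\[\M(A,B)=\{z\in M:\ \exists(a,b)\in A\times B,\ \d(a,z)=\d(z,b)=\d(a,b)/2\}.\]

Juillet \cite{Ju21} treated the case where $\dim\Delta_x<n$ at every point and the measure $\mu$ has a smooth positive density. He found small sets $A$, $B$ of almost equal measure whose set of intermediate points, for some ratio, has measure at most $2^{n-\N}(1+\eps)\mu(B)$, where $\N\geq n+2$ is the minimal geodesic dimension. This rules out the Brunn--Minkowski inequalities $\BM(K,N)$, and with them the curvature-dimension conditions $\CD(K,N)$. For the latter conditions, Rizzi and Stefani \cite{RS} showed that one non-Riemannian point is enough. Navarro and Pan \cite{NP} then allowed any Radon measure of full support, provided that $N<\infty$.

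We return to the Brunn--Minkowski inequality itself, remove the assumptions on the rank, on the density and on $N$, and determine the best constant.

\begin{them}\label{thm:main}
Let $\mu$ be a Radon measure on a subRiemannian structure $M$, and let $U$ be an open subset of $M$ contained in the support of $\mu$. Assume that $\Delta_x\neq T_xM$ for at least one $x\in U$, and let $\N$ be the minimal geodesic dimension on $U$. Then for every $\eps>0$ there are compact sets $A,B\subset U$ of positive measure such that
\[\mu(\M(A,B))\leq\Big(\min\big\{\tfrac12,\,2^{n-\N}\big\}+\eps\Big)\sqrt{\mu(A)\mu(B)}.\]
\end{them}

We add three comments.
\begin{itemize}
\item The geodesic dimension is recalled in Section \ref{sec:ample}. One has $\N=n$ as soon as $U$ contains a Riemannian point, and then only the bound $\frac12$ matters.
\item If $\mu$ has a continuous positive density, our sets for the bound $2^{n-\N}$ have almost equal measures. This gives the theorem of \cite{Ju21}, with the ratio now fixed to $1/2$.
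\item The point $x$ has to be interior to the support. Indeed the Grushin plane satisfies $\CD(0,N)$ for certain measures carried by a half-plane \cite{PW,RS}.
\end{itemize}

\begin{pro}\label{pro:sharp}
The constant $\frac12$ is optimal in every dimension $n\geq2$. On the product of the Grushin plane with $\R^{n-2}$, the Lebesgue measure satisfies $\mu(\M(A,B))\geq\frac12\sqrt{\mu(A)\mu(B)}$ for all compact sets $A$ and $B$.
\end{pro}

\begin{cor}\label{cor:cd}
If a subRiemannian structure with a Radon measure of full support satisfies $\BM(K,N)$ or $\CD(K,N)$ for some $K\in\R$ and $N\in[1,\infty]$, then it is Riemannian.
\end{cor}

A \emph{subFinsler} structure is obtained by measuring the control $u\in\R^k$ with an arbitrary norm. Magnabosco and Rossi \cite{MR26} have recently proved that $\CD(K,N)$, $N<\infty$, fails on every non-abelian subFinsler Carnot group with its Haar measure. It is then natural to expect Corollary \ref{cor:cd} to hold for all norms, with the conclusion $\Delta=TM$. This is not so, even for a smooth measure.

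\begin{them}\label{thm:finsler}
For every large enough integer $m$ there are a norm on $\R^{2m}$ and $N<\infty$ with the following property. The subFinsler structure defined on $\R^m\times\R$ by this norm and the vector fields
\[\partial_{x_1},\dots,\partial_{x_m},\quad x_1\partial_y,\dots,x_m\partial_y,\]
whose rank drops on $\{x=0\}$, satisfies $\CD(0,N)$ for the Lebesgue measure. In particular it satisfies $\BM(0,N)$.
\end{them}

In Section \ref{sec:ample} we compute the differential of the mid point map along an ample geodesic. Theorem \ref{thm:main} and Proposition \ref{pro:sharp} are proved in Section \ref{sec:proof}. The main point there is that a Brunn--Minkowski inequality, with any constant, forces the density of $\mu$ to be bounded above and below, and that such a density cannot make up for a loss of volume occurring at all scales. Section \ref{sec:finsler}, which can be read independently, proves Theorem \ref{thm:finsler}. Section \ref{sec:conseq} derives the corollary and discusses related work.

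\section{Ampleness and mid points}\label{sec:ample}

Normal geodesics are the projections of the trajectories of the Hamiltonian $H(z,p)=\frac12\sum\langle p,X_i(z)\rangle^2$. Let $\gamma$ be one of them, $u$ its control, and $\tilde P_{s,t}$ the flow of $\sum u_i(t)X_i$. Following \cite{ABR}, let $\mathscr F^j(s)\subset T_{\gamma(s)}M$ be spanned by the derivatives of order less than $j$, at $t=s$, of the curves $t\mapsto(\tilde P_{s,t})_*^{-1}X_i(\gamma(t))$. The geodesic is \emph{ample} at $s$ if $\mathscr F^j(s)=T_{\gamma(s)}M$ for some $j$. This is an open condition on $s$. When it holds we put
\[\N_\gamma(s)=\sum_{j\geq1}(2j-1)\big(\dim\mathscr F^j(s)-\dim\mathscr F^{j-1}(s)\big).\]
The \emph{minimal geodesic dimension} on $U$ is the least value of $\N_\gamma(s)$ over all such $\gamma$ and $s$ with $\gamma(s)\in U$.

\begin{pro}[{Theorem 5.17 in \cite{ABR}}]
For every $x\in M$ there is a normal geodesic $\gamma$ with $\gamma(0)=x$ that is ample at time $0$.
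\end{pro}

We fix such a geodesic, with initial covector $p$, and a chart centered at $x$. We consider $\gamma$ on $I=\,]-T,T[$, where $T$ is so small that $\gamma$ is ample at every time. We reduce $T$ further when needed.

The method of characteristics gives a smooth solution of $\partial_t\varphi_t+H(z,\dd\varphi_t)=0$ near $(0,x)$ with $\dd_x\varphi_0=p$. Let $P_t$ be the flow of $\sum(X_i\varphi_t)X_i$ starting at time $0$, so that $P_t(0)=\gamma(t)$. We call $\xi=P_t^{-1}(z)$ the \emph{moving coordinates} of $z$ at time $t$. Let $Y(t,\xi)$ be the $n\times k$ matrix whose columns are the vector fields $(P_t^{-1})_*X_i$ at $\xi$, and set
\[S_\xi(s,t)=\int_s^tY(\tau,\xi)Y(\tau,\xi)^{\top}\dd\tau .\]
We omit $\xi$ when it is $0$.

\begin{lem}\label{lem:order}
For every row vector $\eta\neq0$, the function $t\mapsto\eta Y(t)$ vanishes to finite order at each $s\in I$. Hence $S(s,t)$ is positive definite for $s<t$. Moreover $\det S(s,t)\sim C(s)(t-s)^{\N_\gamma(s)}$ as $t\downarrow s$, with $C(s)>0$.
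\end{lem}

\begin{proof}
Let $\eta(t)=\eta\circ(\dd_xP_t)^{-1}$. The components of $\eta Y(t)$ are $h_i=\langle\eta(t),X_i\rangle$, and
\[\dot\eta=-\eta\sum u_iDX_i-\sum h_i\,\dd(X_i\varphi_t).\]
The covector $\tilde\eta(t)$ obtained by transporting $\eta(s)$ with $\tilde P_{s,t}$ solves the same equation without the last sum. Put $\tilde h_i=\langle\tilde\eta,X_i\rangle$. By Gronwall's lemma, if one of $h$ and $\tilde h$ is $O(|t-s|^j)$, then $\eta-\tilde\eta=O(|t-s|^{j+1})$. So $h$ and $\tilde h$ have the same order at $s$. This order is at least $j$ exactly when $\eta(s)$ annihilates $\mathscr F^j(s)$, and therefore it is finite.

Choose a basis $\eta_1,\dots,\eta_n$ adapted to these annihilators, with orders $j_1,\dots,j_n$. Then $\sum(2j_i+1)=\N_\gamma(s)$. As $\delta\to0$, the functions $\tau\mapsto\delta^{-j_i}\eta_iY(s+\delta\tau)$ converge on $[0,1]$ to linearly independent vector-valued monomials. The convergence of their Gram determinant gives the last claim.
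\end{proof}

\begin{lem}\label{lem:mid}
The following holds if $T$ is small and $\xi$ lies in a small neighborhood of $0$. Let $s<t$ be times in $I$ such that $S_\xi(s,t)$ is invertible. Then every pair $(a,b)$ close to $(P_s(\xi),P_t(\xi))$ is joined by a unique minimizing segment defined on $[s,t]$. Its position at time $\tau$ is a smooth function of $(a,b)$. In moving coordinates this function sends $(\xi,\xi)$ to $\xi$, and its partial differentials there are
\[S_\xi(\tau,t)S_\xi(s,t)^{-1}\qquad\text{and}\qquad S_\xi(s,\tau)S_\xi(s,t)^{-1}.\]
\end{lem}

\begin{proof}
The segments in question are short, so they stay well inside the region where $\varphi_\tau$ and $P_\tau^{-1}$ are defined. Let $z$ be a curve from $a$ to $b$ in this region, with control $v$, and put $w_i=v_i-X_i\varphi_\tau(z)$. The Hamilton--Jacobi equation gives Weierstrass' identity
\[\frac12\int_s^t|v|^2=\varphi_t(b)-\varphi_s(a)+\frac12\int_s^t|w|^2 ,\]
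and the moving coordinates of $z$ solve $\dot\xi_\tau=Y(\tau,\xi_\tau)w$. Minimizing segments thus correspond to the controls $w$ of least $L^2$ norm that steer $\xi_s$ to $\xi_t$.

Let $\mathcal E(\xi_s,w)$ be the end-point map of this system. We have $\mathcal E(\xi,0)=\xi$, and $D_w\mathcal E(\xi,0):w\mapsto\int Y(\tau,\xi)w\,\dd\tau$ is onto. For $(\xi_s,\xi_t)$ close to $(\xi,\xi)$, every minimizer is therefore small and solves the Lagrange system
\[w=D_w\mathcal E(\xi_s,w)^*\nu,\qquad\mathcal E(\xi_s,w)=\xi_t\]
with a small $\nu\in\R^n$. As $S_\xi(s,t)$ is invertible, the implicit function theorem applies in the unknown $(w,\nu)$. The small solution is unique and smooth, and to first order $w=Y(\cdot,\xi)^\top S_\xi(s,t)^{-1}(\xi_t-\xi_s)$. We conclude by integrating $Yw$ from $s$ to $\tau$.
\end{proof}

For these pairs we write $\M(a,b)$ for the unique mid point.

\section{Proof of Theorem \ref{thm:main} and of its optimality}\label{sec:proof}

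Let $c>0$ be such that
\begin{equation}\label{eq:bm}
\mu(\M(A,B))\geq c\sqrt{\mu(A)\mu(B)}\qquad\text{for all compact }A,B\subset U.
\end{equation}
We must show that $c\leq\frac12$ and $c\leq2^{n-\N}$. We apply Section \ref{sec:ample} at a point $x\in U$ with $\Delta_x\neq T_xM$, and arrange that $\gamma(I)\subset U$. We write $\B(z,r)$ for the closed Euclidean balls of the chart.

\paragraph{Regularity of the measure}

\begin{pro}\label{pro:density}
In a neighborhood of $x$, the measure $\mu$ has a density that lies between two positive constants.
\end{pro}

\begin{proof}
Call a point $a$ \emph{heavy} if $\liminf_{r\to0}r^{-n}\mu(\B(a,r))>0$. By the differentiation theorem for Radon measures, $\mu$-almost every point is heavy. Heavy points are thus dense in $U$.

We begin with the lower bound. Let $\delta=T/3$, let $j\geq1$ and $s_j=\delta/(2^j-1)$. For $(a_0,a_1,\dots,a_j,y)$ near the base point $(\gamma(-2\delta),\gamma(s_j),\dots,\gamma(s_j),x)$, define
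\[y_0=\M(a_0,y),\qquad y_i=\M(y_{i-1},a_i),\qquad\Psi(a_0,\dots,a_j,y)=y_j.\]
At the base point $y_i=\gamma(s_j-2^{-i}(s_j+\delta))$. Hence $\Psi$ is smooth by Lemma \ref{lem:mid}, and it sends the base point to $x$. We write $\Psi(a_0,a,y)$ when $a_1=\dots=a_j=a$. This is the position at time $0$ of the segment from $y_0$ to $a$ defined on $[-\delta,s_j]$. At the base point and in moving coordinates we therefore have
\begin{align*}
\partial_a\Psi&=S(-\delta,0)S(-\delta,s_j)^{-1},\\
\partial_y\Psi&=S(0,s_j)S(-\delta,s_j)^{-1}S(-2\delta,-\delta)S(-2\delta,0)^{-1}.
\end{align*}
Both matrices are invertible, and the second tends to $0$ as $j\to\infty$. We fix $j$ and a neighborhood of the base point on which both partial differentials are invertible and $\|\partial_y\Psi\|\leq1/4$.

By the inverse function theorem, we can fix a heavy point $a_0$ and a small open ball $O$ centered at $x$ such that each $z\in\overline O$ equals $\Psi(a_0,a,x)$ for some $a$. Moving $a$ slightly and solving for $y$, we get $z=\Psi(a_0,a,y)$ with $a$ heavy and $y\in O$. The sets $\Psi(a_0,a,O)$ are open, so finitely many heavy points $a$ suffice for all $z\in\overline O$.

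There are $\theta,r_0>0$, independent of $z$, such that for $r\leq r_0$ the map $\Psi$ sends $\B(a_0,\theta r)\times\B(a,\theta r)^j\times\B(y,r)$ into $\B(z,r/2)$. The image is obtained by taking $j+1$ successive mid sets. With $q=2^{-j-1}$, inequality \eqref{eq:bm} gives a constant $\kappa>0$ such that
\[\mu(\B(z,r/2))\geq\kappa\,r^{n(1-q)}\mu(\B(y,r))^q.\]
So $\iota(r)=\inf_{z\in\overline O}r^{-n}\mu(\B(z,r))$ satisfies $\iota(r/2)\geq\kappa\,\iota(r)^q$. We have $\iota(r_0)>0$, because $\overline O$ is a compact subset of the support. By induction $\iota(2^{-i}r_0)\geq\min\{\iota(r_0),\kappa^{1/(1-q)}\}$ for all $i$. Hence, for some $\kappa'>0$,
\begin{equation}\label{eq:lower}
\mu(\B(z,r))\geq\kappa'r^n\qquad(z\in O,\ r\leq r_0).
\end{equation}

For the upper bound, fix $\delta'>0$ with $\gamma(2\delta')\in O$. Choose $z$ close to $\gamma(\delta')$ with $\mu(\B(z,r))=O(r^n)$; Lebesgue almost every point has this property. By Lemma \ref{lem:mid} and the implicit function theorem, for each $y$ near $x$ there is $b\in O$ near $\gamma(2\delta')$ with $\M(y,b)=z$. The mid set of $\B(y,r)$ and $\B(b,r)$ lies in $\B(z,Cr)$. By \eqref{eq:bm} and \eqref{eq:lower},
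\[c^2\kappa'r^n\mu(\B(y,r))\leq\mu(\B(z,Cr))^2\leq C'r^{2n}\]
for small $r$, uniformly in $y$. The two bounds on balls prove the proposition.
\end{proof}

\paragraph{Geometric construction}
We reduce $T$ so that $\gamma(I)$ is relatively compact in the neighborhood given by Proposition \ref{pro:density}. Let $\rho_t$ be the density of $\mu$ in the moving coordinates at time $t$. Then
\[\ell(t)=\operatorname*{ess\,lim\,inf}_{\xi\to0}\ \log\rho_t(\xi)\]
is a bounded function on $I$. For $s<t$ and $\tau=(s+t)/2$ we put
\[F_\xi(s,t)=F_\xi(t,s)=2^n\,\frac{\sqrt{\det S_\xi(s,\tau)\,\det S_\xi(\tau,t)}}{\det S_\xi(s,t)}.\]

\begin{lem}\label{lem:F}
For every $s_0\in I$ and $\beta>1$,
\[c\leq\limsup_{h\to0,\,h\neq0}F\big(s_0+(1-\beta)h,\ s_0+(1+\beta)h\big).\]
\end{lem}

\begin{proof}
Fix $s<t$, and let $\xi$ close to $0$ be a Lebesgue point of $\rho_s$, $\rho_\tau$ and $\rho_t$. Let $L_1$, $L_2$ be the two partial differentials in Lemma \ref{lem:mid}. In the moving coordinates at times $s$ and $t$ respectively, take the ellipsoids
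\[A=\xi+L_1^{-1}\B(0,r),\qquad B=\xi+L_2^{-1}\B(0,r).\]
In the moving coordinates at time $\tau$ their mid set lies in $\B(\xi,2r+O(r^2))$. Letting $r\to0$ in \eqref{eq:bm}, we obtain $F_\xi(s,t)\rho_\tau(\xi)\geq c\sqrt{\rho_s(\xi)\rho_t(\xi)}$. This holds for almost every $\xi$ near $0$, and $F_\xi(s,t)$ is continuous in $\xi$. Therefore
\[\ell\Big(\frac{s+t}2\Big)\geq\frac{\ell(s)+\ell(t)}2+\log\frac c{F(s,t)}.\]
Apply this to the times $s_0+(1\pm\beta)h$, whose mean is $s_0+h$, and let $h\to0$ from both sides. The three values of $\ell$ have the same finite lower limit, which cancels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta_1,\dots,\theta_n\in\,]0,1[$ be the eigenvalues of the quadratic form $S(s,\tau)$ with respect to $S(s,t)=S(s,\tau)+S(\tau,t)$. Then
\begin{equation}\label{eq:prod}
F(s,t)=\prod_{i=1}^n2\sqrt{\theta_i(1-\theta_i)},
\end{equation}
and no factor exceeds $1$. Take $\eta\neq0$ annihilating $\Delta_x$. Then $\eta Y(0)=0$, so Lemma \ref{lem:order} gives $|\eta Y(t)|^2\sim Ct^{2j}$ at $0$, with $C>0$ and $j\geq1$. Let $s=(1-\sqrt3)h$ and $t=(1+\sqrt3)h$. As $h\downarrow0$,
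\[\frac{\eta S(s,h)\eta^\top}{\eta S(s,t)\eta^\top}\longrightarrow\frac{\int_{1-\sqrt3}^1v^{2j}\dd v}{\int_{1-\sqrt3}^{1+\sqrt3}v^{2j}\dd v}\leq\frac{\int_{1-\sqrt3}^1v^{2}\dd v}{\int_{1-\sqrt3}^{1+\sqrt3}v^{2}\dd v}=\frac12-\frac{\sqrt3}4=:\theta_0 .\]
The inequality holds because $|v|\leq1$ on $[1-\sqrt3,1]$ and $v\geq1$ on the rest of the interval. So some eigenvalue is at most $\theta_0+o(1)$. Since $\theta_0(1-\theta_0)=1/16$, formula \eqref{eq:prod} gives $F(s,t)\leq\frac12+o(1)$. The case $h\uparrow0$ is the same, with the two half-intervals exchanged. Lemma \ref{lem:F}, with $s_0=0$ and $\beta=\sqrt3$, yields $c\leq\frac12$.

Next let $s_0$ minimize $\N_\gamma$ on $I$, and put $\N_0=\N_\gamma(s_0)\geq\N$. By Lemma \ref{lem:order} and Taylor's formula, $\det S(s,t)=(t-s)^{\N_0}f(s,t)$, where $f$ is smooth and $f(s_0,s_0)>0$. Hence $F(s,t)\to2^{n-\N_0}$ as $s,t\to s_0$, and Lemma \ref{lem:F} yields $c\leq2^{n-\N}$.
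\end{proof}

In the last step $\det L_1/\det L_2\to1$. If $\mu$ has a continuous positive density we can take $\xi=0$, and the two ellipsoids then have almost equal measures, as announced.

\paragraph{The Grushin plane}
This is $\R^2$ with the fields $\partial_x$ and $x\partial_y$. For a pair $(a,b)$ outside the cut locus, let $\beta(a,b)$ be the Jacobian determinant of $\M(a,\cdot)$ at $b$. We use the $p$-mean inequality of Barilari and Rizzi \cite{BR} with $p=0$ and $t=1/2$. It says that if nonnegative integrable functions $f,g,h$ satisfy
\[h(\M(a,b))\geq\frac{\sqrt{f(a)g(b)}}{4\sqrt{\beta(a,b)\beta(b,a)}}\]
for all these pairs, then $\int h\geq(\int f\int g)^{1/2}$.

\begin{proof}[Proof of Proposition \ref{pro:sharp}]
We first show that $64\,\beta(a,b)\beta(b,a)\geq1$. The segment from $a$ to $b$ on $[0,1]$ solves $\ddot x=-\lambda^2x$ and $\dot y=\lambda x^2$ with $|\lambda|\leq\pi$ (see \cite{BR}). By symmetry and continuity we may assume $\lambda>0$ and write $x(t)=R\sin(\phi+\lambda t)$. The Jacobian determinant of $(\dot x(0),\lambda)\mapsto(x(t),y(t))$ is
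\[J(t)=\tfrac12R^2t^2\big(\kappa(\lambda t)-\cos(2\phi+\lambda t)\big),\qquad\kappa(\theta)=\frac{2\sin\theta}\theta-\cos\theta,\]
and $\beta(a,b)=J(\frac12)/J(1)$. Put $\theta=\lambda/2$, $\psi=2\phi+\lambda$ and $Z=\kappa(\theta)\cos\theta-\cos\psi$. Using also the reversed segment and the identity $\kappa(2\theta)=\kappa(\theta)\cos\theta+\sin^2\theta$, we get
\begin{align*}
16\,\beta(a,b)\beta(b,a)&=\frac{(\kappa(\theta)-\cos(\psi-\theta))(\kappa(\theta)-\cos(\psi+\theta))}{(\kappa(2\theta)-\cos\psi)^2}\\
&=\frac{Z^2+(\kappa(\theta)^2-1)\sin^2\theta}{(Z+\sin^2\theta)^2}.
\end{align*}
By the Cauchy--Schwarz inequality, $(Z+\sin^2\theta)^2\leq4(Z^2+\frac13\sin^4\theta)$. For $0\leq\theta\leq\pi/2$, the alternating Taylor series give
\[3(\kappa(\theta)^2-1)\geq6(\kappa(\theta)-1)\geq\theta^2-\tfrac3{20}\theta^4\geq\theta^2-\tfrac13\theta^4+\tfrac2{45}\theta^6\geq\sin^2\theta .\]
The claim follows.

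Now let $A,B\subset\R^2\times\R^{n-2}$ be compact. Let $f$, $g$ and $h/2$ be the volumes of the sections of $A$, $B$ and $\M(A,B)$ above a point of the plane (indicator functions if $n=2$). The Euclidean Brunn--Minkowski inequality gives $h(\M(a,b))\geq2\sqrt{f(a)g(b)}$. By the claim the $p$-mean inequality applies, and its conclusion is the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:finsler}}\label{sec:finsler}

The notation of this section is independent of the previous ones. Our norm is invariant under the rotations of $\R^m$. Along a generic geodesic $x$ moves in a plane, and each of the $m-2$ other directions contributes positively to the weighted Ricci curvature. We show that the remaining contribution is at most a fixed multiple of one of these.

\paragraph{The norm}
Let $\alpha\in\,]0,1/2[$ be a constant, to be chosen small and independent of $m$. For $x,v\in\R^m$ with $|v|\leq1$, put
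\[G(x,v)=(1-|v|^2)^{\alpha/2}\Big((1-|v|^2)|x|^2+(1+\alpha)|x\wedge v|^2\Big)^{1/2}.\]
For $x\neq0$, write $r=|x|$ and $u=v\cdot x/r$. Let $w$ be the length of the component of $v$ orthogonal to $x$, and set $E=1-u^2$ and $\sigma=w^2/E$. Then $G=rz$, where
\begin{equation}\label{eq:z}
z=(E-w^2)^{\alpha/2}(E+\alpha w^2)^{1/2}=E^{\frac{1+\alpha}2}(1-\sigma)^{\frac\alpha2}(1+\alpha\sigma)^{\frac12}.
\end{equation}
The function $z^{2/(1+\alpha)}$ is a weighted geometric mean of linear functions of $(E,w^2)$, so it is concave in these variables. Its derivative in $E$ is positive. Its derivative in $w^2$ is negative, except at $w=0$ where it vanishes. Hence $G(x,\cdot)$ is strictly concave on $\{|v|<1\}$. Its Hessian is negative definite where $w\neq0$, and its second derivative in $u$ is negative where $w=0$.

It follows that
\[\mathbb B=\{(v,b)\in\R^m\times\R^m:\ |v|\leq1,\ b\cdot x\leq G(x,v)\text{ for all }x\}\]
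is a compact, convex and symmetric neighborhood of $0$. We take it as the unit ball of our norm. Each $G(\cdot,v)$ is a norm or zero, so it is the support function of the slice of $\mathbb B$ above $v$. The curves of speed at most $1$ are thus described by
\[|\dot x|\leq1,\qquad|\dot y|\leq G(x,\dot x).\]
The space is proper and geodesic. Orthogonal maps in $x$, and translations and reflections in $y$, are isometries.

\begin{lem}\label{lem:types}
A minimizing segment of unit speed, with $v=\dot x$, is of one of three types.
\begin{itemize}
\item[(I)] It is a Euclidean segment on which $y$ is constant.
\item[(II)] The point $x$ stays on a ray from the origin and is nonzero at interior times. Wherever $x\neq0$ we have $|u|<1$ and $\sigma=0$.
\item[(III)] The point $x$ stays in a plane through the origin. At all times $x\neq0$, $|u|<1$ and $0<\sigma<1$.
\end{itemize}
Moreover minimizing segments do not branch.
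\end{lem}

\begin{proof}
Pontryagin's principle provides a nonzero covector $(p,\lambda)$ with $\dot\lambda=0$ and $\dot p=-\lambda b$, such that the control $(v,b)$ maximizes $p\cdot v+\lambda\,b\cdot x$ on $\mathbb B$. The maximum is constant in time. If it were $0$, then $x$ would vanish identically and the curve would be constant. We normalize it to $1$, and we may assume $\lambda\geq0$. As $\mathbb B$ is invariant under simultaneous rotations of $v$ and $b$, maximality gives $p\wedge v+\lambda\,x\wedge b=0$. So $x\wedge p$ is constant.

If $\lambda=0$ we get type (I). Let $\lambda>0$. Where $x\neq0$, the function $p\cdot v+\lambda G(x,v)$ has a unique maximizer $v$. It is interior, because $G$ has infinite slope at $|v|=1$. Thus $p=-\lambda\nabla_vG$, and $w=0$ if and only if $x\wedge p=0$. So $x\wedge p\neq0$ gives type (III).

If $x\wedge p=0$, the motion is radial, and we must exclude that $x=0$ at an interior time. At such a time $v=p$ is a unit vector $e$. Since $v$ is a continuous function of $(x,p)$, the point $x$ crosses the origin along $\R e$. The relation $|p|=(1+\alpha)\lambda r|u|E^{(\alpha-1)/2}$ gives $E=O(r^2)$ and $\dot y=O(r^2)$. Hence the arc on which $r\leq\delta$ has length at least $2\delta$, and $y$ varies on it by $O(\delta^3)$.

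Replace this arc by the chord from $-\delta e$ to $\delta e'$ at constant $y$, where the unit vector $e'$ makes an angle $\theta$ with $e$. This saves at least $2\delta(1-\cos\frac\theta2)$. Continue along the rotated and translated copy of the curve, and undo the rotation and the translation at a constant rate during a fixed later interval of time. On that interval $u$ is unchanged, $w=O(\theta)$, and $\dot y$ changes by $O(\delta^3)$. The expansion of \eqref{eq:z} at $\sigma=0$ has no linear term, so the cost is $O(\theta^4+\delta^3)$. For $\theta=\delta^{3/4}$ we save about $\delta^{5/2}/4$ and lose $O(\delta^3)$, which contradicts minimality.

Finally, the type can be read from the velocity at any interior time, and the segments of each type solve a smooth second order equation. So they do not branch.
\end{proof}

For types (II) and (III) we keep $\lambda>0$, so that $\dot y=rz$. Let $L=|x\wedge p|$, $p_\perp=L/r$ and $q=\lambda r$. The radial component $p_r$ of $p$ and these quantities satisfy $(p_r,p_\perp)=-q(\partial_uz,\partial_wz)$ and $p_ru+p_\perp w+qz=1$. Solving, we find
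\begin{equation}\label{eq:cov}
p_\perp=\frac{\alpha\,\sigma^{3/2}E^{1/2}}D,\qquad q=\frac{E^{\frac{1-\alpha}2}(1-\sigma)^{1-\frac\alpha2}(1+\alpha\sigma)^{\frac12}}{(1+\alpha)D},
\end{equation}
where
\[D=\alpha\sigma+(1-\sigma)\Big(1-\frac{\alpha E(1+\alpha\sigma)}{1+\alpha}\Big)\in[\alpha,1].\]

\paragraph{Jacobian determinants}
We recall the weighted Ricci curvature of \cite{Oh} in a Hamiltonian form. Consider a trajectory of a smooth Hamiltonian $\mathcal H$ over a $k$-dimensional manifold with a smooth volume. Assume that the Hessian $\mathcal H_{\zeta\zeta}$ in the covector $\zeta$ is positive definite. A \emph{Lagrangian family} is a Lagrangian space of solutions of the linearized system. We describe it by the matrix of the projections of a basis (Jacobi fields), and its \emph{Jacobian} is the volume that they span.

Choose a reference family with invertible matrix $Y$ and Jacobian $\rho$. Set
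\begin{gather}
Q=Y^{-1}\mathcal H_{\zeta\zeta}Y^{-\top},\qquad\Lambda=\tfrac12\dot QQ^{-1},\notag\\
\chi=\frac{\dd}{\dd t}\log\rho+\tr\Lambda,\qquad R=-\frac{\dd^2}{\dd t^2}\log\rho-\tr\Lambda^2.\label{eq:R}
\end{gather}
By variation of constants, the families that are nonsingular at a time $t_0$ have matrices $Y(\mathrm{Id}+\Sigma P)$, where $\Sigma=\int_{t_0}^tQ$ and $P$ is any constant symmetric matrix. With $W=QP-\Lambda$, the Jacobian $J$ of such a family satisfies at $t_0$
\[\frac{\dd}{\dd t}\log J=\chi+\tr W,\qquad\frac{\dd^2}{\dd t^2}\log J=-R-\tr W^2 .\]
The matrix $W=(QPQ-\frac12\dot Q)Q^{-1}$ is diagonalizable over $\R$, and it vanishes for exactly one $P$. Hence $R$ and $\chi$ do not depend on the reference family. They are smooth functions of the covector, and they add up when the linearized system splits into blocks. For $N>k$, the Cauchy--Schwarz inequality shows that $J^{1/N}$ is concave on every interval where $J>0$, provided that
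\begin{equation}\label{eq:ric}
(N-k)R\geq\chi^2 .
\end{equation}

We apply this to half the squared dual norm on the following \emph{leaves}. For type (I) they are the Euclidean spaces $\R^m\times\{y\}$. For type (II) they are the half-planes $\{re:r>0\}\times\R$, with volume $r^{m-1}\dd r\,\dd y$. For type (III) there is one leaf, $\{x\neq0\}$, with the Lebesgue measure. By the properties of the Hessian of $G$, half the squared norm on a leaf is smooth, with positive definite Hessian, at the velocities of the corresponding type.

\begin{pro}\label{pro:ric}
If $\alpha$ is small and $m$ is large enough in terms of $\alpha$, there is $N>m+1$ such that \eqref{eq:ric} holds for the three types.
\end{pro}

\begin{proof}
For type (I), $R=\chi=0$. By homogeneity and continuity, we may assume for the other types that the speed is $1$ and that $u\neq0$. Steps 1 to 3 treat type (III).

\emph{Step 1: the equations of motion.} We write $f'=r\dot f$ and use the derivations $\da=E\partial_E$ and $\db=\sigma(1-\sigma)\partial_\sigma$. Put $\omega=(1-\sigma)/D$, so that $1-\sigma\leq\omega\leq(1-\alpha)^{-1}$. Uniformly for $(E,\sigma)\in[0,1]^2$,
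\[\da\log D=O(\alpha\omega),\qquad\db\log D=-\sigma\omega+O(\alpha\omega).\]
By \eqref{eq:cov},
\[\Xi_2:=\begin{pmatrix}\da\log p_\perp&\db\log p_\perp\\ \da\log q&\db\log q\end{pmatrix}=\begin{pmatrix}\frac12&\frac32(1-\sigma)+\sigma\omega\\ \frac12&\sigma\omega-\sigma\end{pmatrix}+O(\alpha).\]
This matrix is analytic on the closed square, and its determinant $-\frac14(3-\sigma)+O(\alpha)$ does not vanish. The conservation of $L$ and $\lambda$ means that $(\log p_\perp)'=-u$ and $(\log q)'=u$. Define analytic functions $U,V$ by $\Xi_2\,(2U,V)^\top=(1,-1)^\top$. Then, for any function $f$ of $(E,\sigma)$,
\begin{equation}\label{eq:motion}
f'=-u(2U\da+V\db)f,\qquad u'=EU.
\end{equation}
Moreover $U=O(1)$ and $V=4/(3-\sigma)+O(\alpha)$.

Suppose that $x$ moves in the plane of $x_1,x_2$. The reflections in the other coordinates split the linearized system into $m-2$ identical scalar blocks and one block in the variables $(x_1,x_2,y)$. Accordingly
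\[R=(m-2)R_\perp+R_\parallel,\qquad\chi=(m-2)\chi_\perp+\chi_\parallel,\]
where $R_\perp,\chi_\perp,R_\parallel,\chi_\parallel$ do not depend on $m$.

\emph{Step 2: the scalar blocks.} By rotation invariance, the coefficient $\mathcal H_{\zeta\zeta}$ of such a block is $w/p_\perp=D/(\alpha\sigma)$. By \eqref{eq:motion}, $(\log(w/p_\perp))'=uB$, where
\[B=V(\sigma\omega+1-\sigma)+O(\alpha\omega)=\omega\,(V+O(\alpha)).\]
Here we used $1-\sigma=D\omega$ and $\sigma+D=1+O(\alpha)$. Since $w^2=\sigma E$, the equation $(\log p_\perp)'=-u$ reads $U+\frac12(1-\sigma)V+B=1$.

Rotations provide the Jacobi field $t\mapsto x(t)\cdot x(t_0)/|x(t_0)|$. At $t_0$ its value is $r$, and its first two derivatives are $u$ and $(u'-w^2)/r$. With this reference, \eqref{eq:R} gives $r\chi_\perp=uB/2$ and
\begin{align*}
r^2R_\perp&=w^2-u'+u^2B-\tfrac14u^2B^2\\
&=E\Big(B-(1-\sigma)\big(1-\tfrac12V\big)\Big)+u^2B\big(1-\tfrac14B\big).
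\end{align*}
We now fix $\alpha$ so small that $1.3\,\omega\leq B\leq2.1\,\omega\leq2.2$ and $1-V/2\leq0.4$ on the square. We also require $U\leq-1/2$ on the side $\sigma=0$, where $U=-1+O(\alpha)$. As $E+u^2=1$, we obtain
\begin{equation}\label{eq:perp}
r^2R_\perp\geq\omega/2,\qquad r|\chi_\perp|\leq2\omega .
\end{equation}

\emph{Step 3: the remaining block.} Use the coordinates $(r,\vartheta,y)$, where $\vartheta$ is the polar angle, and let $\gamma$ be the geodesic. The commuting first integrals $\mathcal H,L,\lambda$ provide the Lagrangian family
\[\dot\gamma,\qquad L^{-1}\partial_\vartheta-\dot\gamma,\qquad\lambda^{-1}\partial_y-\dot\gamma,\]
whose Jacobian $\rho$ is a constant multiple of $r|u|$. The dual basis is
\[\zeta,\qquad L\big(\dd\vartheta-\tfrac{\dot\vartheta}u\dd r\big),\qquad\lambda\big(\dd y-\tfrac{\dot y}u\dd r\big).\]
The last two covectors are the derivatives of $\zeta$ along the unit cosphere with respect to $\log L$ and $\log\lambda$. The matrix $\mathcal H_{\zeta\zeta}$ sends them to the corresponding derivatives of $\dot\gamma$, and it sends $\zeta$ to $\dot\gamma$. Therefore $Q=\diag(1,\Theta\Xi)$, where
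\[\Theta=\diag(p_\perp w,\,qz),\qquad\Xi=\frac{\partial(\log|w/u|,\log|z/u|)}{\partial(\log p_\perp,\log q)}=\Xi_1\Xi_2^{-1},\]
and
\[\Xi_1=\begin{pmatrix}\da\log|w/u|&\db\log|w/u|\\ \da\log|z/u|&\db\log|z/u|\end{pmatrix}=\frac12\begin{pmatrix}u^{-2}&1-\sigma\\ \alpha+u^{-2}&-\frac{\alpha(1+\alpha)\sigma^2}{1+\alpha\sigma}\end{pmatrix}.\]
Note that $u^2\det\Xi_1$ is negative on the whole rectangle $(u,\sigma)\in[-1,1]\times[0,1]$.

Call a function \emph{tame} if it is a power of $1/u$ times a function analytic near this closed rectangle. By \eqref{eq:motion}, if $f$ is tame then so is $f'$. The entries of $\Xi$, $\Xi^{-1}$ and $\Theta'\Theta^{-1}$ are tame, and so is $(\log\rho)'=u+EU/u$. Apart from a zero block, $2r\Lambda$ is conjugate to $\Theta'\Theta^{-1}+\Xi'\Xi^{-1}$. Since $r^2\ddot f=f''-uf'$, the functions $r^2R_\parallel$ and $r\chi_\parallel$ are tame. They are also smooth in the open rectangle, so they have no pole along $u=0$. Thus they are analytic on the closed rectangle.

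We evaluate them on the side $\sigma=1$, to which the derivation \eqref{eq:motion} is tangent. There $D=\alpha$, and the rows of $\Xi_2$ are $(\frac12,0)$ and $(\frac{1-\alpha}2,\frac\alpha2-1)$. So $U=1$, $V=2$ and $u'=1-u^2$. The matrix $\Xi$ is lower triangular with diagonal $(u^{-2},\frac\alpha{2-\alpha})$, and $\Theta'\Theta^{-1}=\diag(-2u,0)$. Hence the only nonzero eigenvalue of $r\Lambda$ is $-1/u$, while $(\log\rho)'=1/u$. We find
\[r\chi_\parallel=0,\qquad r^2R_\parallel=\frac{1-u^2}{u^2}+1-\frac1{u^2}=0 .\]
Consequently $r^2|R_\parallel|+r|\chi_\parallel|\leq C(1-\sigma)\leq C\omega$ on the rectangle, where $C$ depends only on $\alpha$. With \eqref{eq:perp}, for $m\geq2C+4$ we get $r^2R\geq\omega$ and $r|\chi|\leq3m\omega$. As $\omega\leq2$, this gives \eqref{eq:ric} for large $N$.

\emph{Step 4: type (II).} Here $\sigma=0$. On this side $\db\log q=0$, so the conservation of $\lambda$ again gives $u'=EU$. Let $R_0,\chi_0$ be the quantities \eqref{eq:R} for the volume $\dd r\,\dd y$. For the family $\dot\gamma$, $\lambda^{-1}\partial_y-\dot\gamma$, the Jacobian is a constant multiple of $|u|$, and
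\[Q=\diag\Big(1,\ qz\,\frac{\da\log|z/u|}{\da\log q}\Big).\]
As in Step 3, $r^2R_0$ and $r\chi_0$ are analytic functions of $u\in[-1,1]$. They are thus bounded by a constant $C'$ that depends only on $\alpha$. For the volume $r^{m-1}\dd r\,\dd y$ we get
\[r^2R=r^2R_0+(m-1)(u^2-EU)\geq\frac{m-1}2-C',\qquad r|\chi|\leq C'+m-1 .\]
This gives \eqref{eq:ric} for $m$ large and then $N$ large.
\end{proof}

\paragraph{Optimal transport}
We conclude with the argument of \cite{CMS,Oh}. We give it in full, because the norm is smooth only leaf by leaf.

\begin{proof}[Proof of Theorem \ref{thm:finsler}]
Consider two absolutely continuous probability measures with finite second moments. Let $\Pi$ be an optimal plan between them, seen as a measure on minimizing segments defined on $[0,1]$, and write $e_t(\gamma)=\gamma_t$. By Kantorovich duality, $\Pi$ is concentrated on a set $\Gamma$ for which there are real functions $\varphi$ on $e_0(\Gamma)$ and $\psi$ on $e_1(\Gamma)$ with
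\begin{equation}\label{eq:kanto}
\varphi(a)+\tfrac12\d(a,b)^2\geq\psi(b),
\end{equation}
and with equality at the ends of each $\gamma\in\Gamma$. We may assume that no end lies on $\{x=0\}$. Fix $t\in\,]0,1[$. As segments do not branch, cyclical monotonicity makes $e_t$ injective on $\Gamma$ \cite[Chapter 7]{Vi}. We prove that $(e_t)_\#\Pi$ has a density $\rho_t$, and that
\begin{equation}\label{eq:pointwise}
\rho_t(\gamma_t)^{-1/N}\geq(1-t)\rho_0(\gamma_0)^{-1/N}+t\rho_1(\gamma_1)^{-1/N}\qquad\Pi\text{-a.e.}
\end{equation}
The same proof applies to every larger $N$, and integration with respect to $\Pi$ gives $\CD(0,N)$.

We may split $\Gamma$ into countably many pieces and treat each one separately. Indeed, by injectivity this does not change $\rho_t(\gamma_t)$, and it can only decrease $\rho_0$ and $\rho_1$. We first separate the three types, counting constant curves in type (I). For types (I) and (II) we disintegrate $\Pi$ and the Lebesgue measure along the leaves. By Fubini's theorem it is enough to work in one leaf, with its volume and with absolutely continuous marginals. After a further splitting, $\Gamma$ is compact and lies in a small $\mathcal C^1$ neighborhood of one segment.

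For $\gamma\in\Gamma$ and $a\in e_0(\Gamma)$, the action of the curve $\tau\mapsto\gamma_\tau+(1-\tau)(a-\gamma_0)$ is at least $\frac12\d(a,\gamma_1)^2$. Its velocity stays where the Lagrangian is smooth. If $\zeta_\gamma$ is the initial covector of $\gamma$, then \eqref{eq:kanto} and the first variation formula give
\[\varphi(a)\geq\varphi(\gamma_0)+\zeta_\gamma\cdot(a-\gamma_0)-C|a-\gamma_0|^2 .\]
The supremum over $\gamma$ of the right-hand side is a semiconvex extension of $\varphi$. By Alexandrov's theorem it is twice differentiable at almost every $a\in e_0(\Gamma)$, and we may take $a$ to be a density point of $e_0(\Gamma)$. Exactly one $\gamma\in\Gamma$ starts at such a point, and $\zeta_\gamma=\dd_a\varphi$. The maps $T_\tau:a\mapsto\gamma_\tau$ are approximately differentiable at $a$. Their differentials form a Lagrangian family, whose Jacobian $J(\tau)$ we normalize by $J(0)=1$.

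Since $a$ is a density point, \eqref{eq:kanto} shows that the Hessian of $\varphi$ at $a$ plus the second variation of the action is nonnegative on the piecewise smooth fields along $\gamma$ that vanish at time $1$. If $J(\tau)=0$ for some $\tau<1$, a nonzero Jacobi field of the family vanishes at $\tau$. Extended by zero after $\tau$, it would be a minimizer of this quadratic form with a corner, which is impossible. So $J>0$ on $[0,1[$, and $J^{1/N}$ is concave on $[0,1]$ by Proposition \ref{pro:ric}.

The area formula now shows that $\rho_t$ exists. It also gives $\rho_t(\gamma_t)J(t)=\rho_0(\gamma_0)$ and $\rho_1(\gamma_1)J(1)\geq\rho_0(\gamma_0)$ almost everywhere. Inequality \eqref{eq:pointwise} follows from the concavity of $J^{1/N}$.
\end{proof}

\section{Brunn--Minkowski inequalities and synthetic Ricci curvature bounds}\label{sec:conseq}

The condition $\CD(K,N)$ of Lott, Sturm and Villani \cite{LV,St} implies $\BM(K,N)$; see \cite[Theorem 30.7]{Vi}. Both become weaker when $K$ decreases, so we may assume $K<0$. Let $A$ and $B$ be compact sets of positive measure, and let $\Theta$ be the maximum of $\d$ on $A\times B$. For the ratio $1/2$ and $N<\infty$, the inequality $\BM(K,N)$ reads
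\[\mu(\M(A,B))^{1/N}\geq\tau^{K,N}_{1/2}(\Theta)\big(\mu(A)^{1/N}+\mu(B)^{1/N}\big),\]
where the distortion coefficient $\tau^{K,N}_{1/2}(\Theta)$ tends to $1/2$ as $\Theta\to0$. For $N=\infty$ it reads
\[\mu(\M(A,B))\geq e^{K\Theta^2/8}\sqrt{\mu(A)\mu(B)} .\]
In both cases \eqref{eq:bm} holds with $c=3/4$ on every open set of small enough diameter. Theorem \ref{thm:main} then forces $\Delta=TM$, which proves Corollary \ref{cor:cd}.

Testing the inequality on small sets at the ends of a geodesic is Juillet's method. He applied it to the Heisenberg group \cite{Ju09} and to the Grushin plane \cite{Ju10}, and combined it with ample geodesics in \cite{Ju21}. Sets adapted to the linearized mid point map also appear in the proof by Magnabosco, Portinale and Rossi \cite{MPR} that $\BM(K,N)$ implies $\CD(K,N)$ on weighted Riemannian manifolds. Proposition \ref{pro:density} is in the spirit of Han's measure rigidity theorem \cite{Han} for Riemannian manifolds under $\CD(K,\infty)$.

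The other approaches use more than the Brunn--Minkowski inequality. Magnabosco and Rossi \cite{MR23} treat two-dimensional and strongly regular almost-Riemannian structures by localization. Rizzi and Stefani \cite{RS} go through the Bakry--\'Emery inequality. Navarro and Pan \cite{NP} rely on the splitting theorem for $\mathsf{RCD}(0,N)$ spaces, and point out after their Theorem A that this leaves $N=\infty$ open.

On the positive side, the inequality of Balogh, Krist\'aly and Sipos \cite{BKS} gives \eqref{eq:bm} with $c=1/4=2^{n-\N}$ on the three-dimensional Heisenberg group. Both terms of the minimum in Theorem \ref{thm:main} are therefore attained. For the Grushin plane, the Brunn--Minkowski inequality of \cite{BR} gives $c=1/8$. We reach $1/2$ by estimating the product of their two distortion coefficients instead of each one separately. We do not determine the best constant for a prescribed corank larger than one.

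In the subFinsler setting, the failure of $\CD(K,N)$ is known for regular strongly convex norms when the rank is everywhere less than $n$ \cite{MRf}, and for all norms on the Heisenberg group \cite{BMRT} and on non-abelian Carnot groups \cite{MR26}. The space of Theorem \ref{thm:finsler} has full rank almost everywhere, and its norm is not smooth. The idea of compensating one Grushin direction with many positively curved directions is found in the examples of Pan and Wei \cite{PW} and in the cone-Grushin spaces of \cite{NP}. The former have a boundary, and the latter are not subRiemannian. In our example the norm plays the part of the cone: by Lemma \ref{lem:types}, only straight segments cross the singular line. No geodesic through that line can then serve as the ample geodesic of Section \ref{sec:ample}. We have not tried to find the least possible dimension $m$.

\begin{thebibliography}{99}\small
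\bibitem{ABR} A. Agrachev, D. Barilari and L. Rizzi. Curvature: a variational approach. \emph{Mem. Amer. Math. Soc.} 256, 2018.
\bibitem{BKS} Z. M. Balogh, A. Krist\'aly and K. Sipos. Geometric inequalities on Heisenberg groups. \emph{Calc. Var. Partial Differential Equations} 57, 2018.
\bibitem{BR} D. Barilari and L. Rizzi. Sub-Riemannian interpolation inequalities. \emph{Invent. Math.} 215, 2019.
\bibitem{BMRT} S. Borza, M. Magnabosco, T. Rossi and K. Tashiro. Measure contraction property and curvature-dimension condition on sub-Finsler Heisenberg groups. arXiv:2402.14779.
\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.} 146, 2001.
\bibitem{Han} B.-X. Han. Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds. \emph{Adv. Math.} 373, 2020.
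\bibitem{Ju09} N. Juillet. Geometric inequalities and generalized Ricci bounds in the Heisenberg group. \emph{Int. Math. Res. Not.}, 2009.
\bibitem{Ju10} N. Juillet. On a method to disprove generalized Brunn--Minkowski inequalities. In \emph{Probabilistic approach to geometry}, Adv. Stud. Pure Math. 57, 2010.
\bibitem{Ju21} N. Juillet. Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities. \emph{Rev. Mat. Iberoam.} 37, 2021. arXiv:2002.01170.
\bibitem{LV} J. Lott and C. Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.} 169, 2009.
\bibitem{MPR} M. Magnabosco, L. Portinale and T. Rossi. The Brunn--Minkowski inequality implies the CD condition in weighted Riemannian manifolds. \emph{Nonlinear Anal.} 242, 2024.
\bibitem{MR23} M. Magnabosco and T. Rossi. Almost-Riemannian manifolds do not satisfy the curvature-dimension condition. \emph{Calc. Var. Partial Differential Equations} 62, 2023.
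\bibitem{MRf} M. Magnabosco and T. Rossi. Failure of the curvature-dimension condition in sub-Finsler manifolds. arXiv:2307.01820.
\bibitem{MR26} M. Magnabosco and T. Rossi. Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition. arXiv:2612.07494.
\bibitem{NP} D. Navarro and J. Pan. Universal non-CD of sub-Riemannian manifolds. arXiv:2507.00471.
\bibitem{Oh} S. Ohta. Finsler interpolation inequalities. \emph{Calc. Var. Partial Differential Equations} 36, 2009.
\bibitem{PW} J. Pan and G. Wei. Examples of Ricci limit spaces with non-integer Hausdorff dimension. \emph{Geom. Funct. Anal.} 32, 2022.
\bibitem{RS} L. Rizzi and G. Stefani. Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries. \emph{J. Funct. Anal.} 285, 2023.
\bibitem{St} K.-T. Sturm. On the geometry of metric measure spaces I, II. \emph{Acta Math.} 196, 2006.
\bibitem{Vi} C. Villani. \emph{Optimal transport, old and new}. Springer, 2009.
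\end{thebibliography}
\end{document}
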